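\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LM}{\mathit{LM}}
\newcommand{\Vars}{\mathit{Vars}}
\newcommand{\FPHP}{\mathit{FPHP}}
\newcommand{\rest}[2]{#1{\upharpoonright}_{#2}}

\title{A Short Proof of the Mik\v{s}a--Nordstr\"om\\
Degree Lower Bound for Polynomial Calculus}
\author{Claude}
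\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of [Mik\v{s}a and Nordstr\"om~'15] that a CNF
formula needs large degree in polynomial calculus if its clauses and
variables can be grouped into a respectful boundary expander. Their
proof follows [Alekhnovich and Razborov~'03]: it assigns a support to
each monomial, reduces the monomial modulo the ideal of its support, and
shows that these reductions are compatible. We prove the same bound, over
every field, without supports or reduction operators. Two short lemmas
show that the low-degree polynomials implied by few constraints span a
space that contains every line of a low-degree derivation but does not
contain~$1$. The argument is self-contained and uses only elementary
linear algebra. We also include the deduction of the exponential size
lower bound for the functional pigeonhole principle.
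\end{abstract}

\section{Introduction}
\label{sec:intro}

Proof complexity asks how large a certificate must be if it is to show
that a formula in conjunctive normal form (CNF) has no satisfying
assignment. For weak proof systems, a recurring source of hardness is
expansion, which means that every small set of constraints has many
variables that occur in only one of them. This paper gives a direct
explanation of why expansion defeats algebraic reasoning of low degree.

\subsection{Width and Degree Lower Bounds}

For resolution the explanation is well known. Ben-Sasson and
Wigderson~\cite{BW01} consider, for each clause in a refutation, a
smallest set of constraints that implies it. If the clause is narrow and
this set has size at most~$s$, then expansion forces the size to be at
most~$s/2$. Since a resolution step has only two premises, a narrow
derivation never gets beyond the consequences of $s/2$ constraints.

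In \emph{polynomial calculus (PC)}~\cite{CEI96} and its extension
\emph{polynomial calculus resolution (PCR)}~\cite{ABRW02}, the lines of a
proof are polynomials. Degree takes over the role of width, and strong
degree lower bounds give size lower bounds~\cite{IPS99}. The argument
above breaks down, however, because one can add up any number of axioms
without raising the degree.

The established remedy is to build a \emph{pseudo-reduction
operator}~\cite{Raz98}, a linear map that annihilates everything
derivable in low degree but does not annihilate~$1$. Alekhnovich and
Razborov~\cite{AR03} obtain such a map by giving each monomial a small
set of constraints, called its \emph{support}, and reducing the monomial
modulo the ideal that these constraints generate. Most of the work lies
in showing that reductions modulo different ideals fit together. Galesi
and Lauria~\cite{GL10} adapted the method to ordering principles, and
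Filmus~\cite{Fil19} gave an alternative account covering both papers.
Mik\v{s}a and Nordstr\"om~\cite{MN15,MN24} turned it into a general
theorem about CNF formulas, in which expansion is required only after
clauses and variables have been grouped into clusters. Later treatments
isolate conditions on the supports under which the construction
works~\cite{CdRNPR23,CGP26}, and the construction remains in
use~\cite{Con26}. To our knowledge, all earlier proofs of the
Mik\v{s}a--Nordstr\"om theorem follow this route.

\subsection{Pigeonhole Principle Formulas}

The main application in~\cite{MN15} is to formulas claiming that $n+1$
pigeons fit into $n$ holes. Razborov~\cite{Raz98} proved a degree lower
bound for an algebraic encoding of this claim, and the basic CNF encoding
needs exponential size by~\cite{AR03}. The \emph{functional} version,
which also forbids a pigeon to occupy two holes, has more axioms and so
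might have been easier to refute. Mik\v{s}a and Nordstr\"om showed that
it too needs exponential size, even over bounded-degree expanders, which
settled a problem from~\cite{Raz02}.

\subsection{Our Results}

We give a new proof of the general theorem, Theorem~3.8
of~\cite{MN15}, with the same parameters.\footnote{Statement numbers
for~\cite{MN15} refer to the full-length version on arXiv.} It is stated
below as Theorem~\ref{th:main}. Call a polynomial \emph{local} if it
follows from at most $s$ constraints. Our proof shows that every line of
a low-degree derivation is a \emph{sum} of low-degree local polynomials.
It rests on two lemmas.
\begin{enumerate}
\item The leading monomial of a low-degree local polynomial is also the
  leading monomial of a consequence of at most $s/2$ of the same
  constraints.
\item Because the difference of two such consequences is again local,
  one local polynomial for each leading monomial suffices to span all
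  low-degree local polynomials.
\end{enumerate}
By the second lemma, a sum of low-degree local polynomials can be
rewritten so that no leading monomials cancel. It can then be multiplied
by a variable one summand at a time, and it cannot equal~$1$.

This replaces the operator criterion of~\cite{Raz98}, normal forms modulo
ideals, the definition of support, and the seven lemmas about supports
and reductions in~\cite[Lemmas~3.21--3.27]{MN15}. It also makes it
unnecessary to remove wide clauses beforehand or to check that the axioms
reduce to zero.

Several ingredients are borrowed. Discarding a constraint by a
restriction that preserves the leading monomial is an idea
of~\cite{AR03}, used for clusters in~\cite[Lemma~3.23]{MN15}, and we
count boundary vertices as those papers do. Choosing a minimal set of
constraints and exploiting the gap between $s/2$ and~$s$ follows
\cite{BW01}. Bases with distinct leading monomials have been used for
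polynomial calculus since~\cite{CEI96}, and testing cancellations two
polynomials at a time is in the spirit of Buchberger's criterion for
Gr\"obner bases (see~\cite{CLO15}). What we believe to be new is the
second lemma, together with its use in place of the support machinery.

\subsection{Organization of This Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} states
and proves the theorem, and Section~\ref{sec:appl} applies it to the
functional pigeonhole principle. Section~\ref{sec:concl} contains some
final remarks.

\section{Preliminaries}
\label{sec:prelim}

Fix a field~$\F$ and a finite set of Boolean variables. As
in~\cite{MN15}, the value $0$ stands for true and $1$ for false. We write
$\Vars(F)$ for the set of variables of a CNF formula~$F$. A partial
assignment \emph{satisfies}~$F$ if it makes a literal true in each clause
of~$F$, and a \emph{solution} of~$F$ is a total assignment that
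satisfies~$F$.

All polynomials are multilinear, and products are simplified by the rule
$x^2=x$, which does not change their values on $\{0,1\}$-assignments. The
clause $\bigvee_{x\in X}x\lor\bigvee_{y\in Y}\overline{y}$ is identified
with the polynomial $\prod_{x\in X}x\prod_{y\in Y}(1-y)$, which vanishes
exactly on the solutions of the clause. We write $\rest{P}{\rho}$ for the
result of substituting a partial assignment~$\rho$ into a polynomial~$P$.

\begin{definition}[Polynomial calculus~\cite{CEI96}]
\label{def:pc}
A \emph{polynomial calculus refutation} of a CNF formula is a sequence of
polynomials ending in~$1$, in which each line is $0$, a clause of the
formula, a linear combination of two earlier lines, or the product $xP$
of a variable and an earlier line. Its \emph{degree} is the largest
degree of a line, and its \emph{size} is the total number of monomials in
all lines.
\end{definition}

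Degree lower bounds for this system carry over to the usual variants. In
these, $x^2-x$ is an explicit axiom, and PCR also has
variables~$\overline{x}$ with axioms $x+\overline{x}-1$. Given a
refutation in such a variant, replace $\overline{x}$ by $1-x$ and
multilinearize. The extra axioms become~$0$. A multiplication
by~$\overline{x}$ becomes a step from $P$ to $P-xP$, and the intermediate
line $xP=P-(P-xP)$ can be inserted without raising the degree of the
refutation.

We quote one result, which is needed only for the size bounds in
Section~\ref{sec:appl}.

\begin{theorem}[\cite{IPS99}; see \cite{ABRW02,MN15} for PCR]
\label{th:ips}
If an unsatisfiable CNF formula with $N$ variables and at most $w$
literals per clause requires refutation degree at least $D\ge w$, then
its PC and PCR refutations have size $\exp(\Omega((D-w)^2/N))$.
\end{theorem}

\section{A Direct Proof of the Degree Lower Bound}
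\label{sec:proof}

We first recall the setting of~\cite{MN15} and state the theorem. The
proof begins in Section~\ref{sec:strategy}.

\subsection{The Clustered Incidence Graph}

Let $E$ be a CNF formula, $\cU$ a finite family of CNF formulas, and
$\cV$ a finite family of sets of variables. Families are indexed, so
their members need not be distinct. For $\cA\subseteq\cU$, we write
$\cA\land E$ for the conjunction of $E$ and all formulas in~$\cA$.

\begin{definition}[Respectful neighbours]
A partial assignment \emph{respects}~$E$ if it satisfies every clause
of~$E$ in which it assigns a variable. In the bipartite graph
$(\cU,\cV)_E$, the vertices $F\in\cU$ and $V\in\cV$ are \emph{neighbours}
if $\Vars(F)\cap V\neq\emptyset$. They are \emph{respectful neighbours}
if, in addition, some assignment with domain~$V$ satisfies~$F$ and
respects~$E$.
\end{definition}

\begin{definition}[Boundary, expansion, and overlap]
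The \emph{respectful boundary} $\partial_E(\cA)$ of $\cA\subseteq\cU$
consists of the sets $V\in\cV$ that have exactly one neighbour in~$\cA$
and are respectful neighbours of it. The graph $(\cU,\cV)_E$ is an
\emph{$(s,\delta,\xi,E)$-expander} if
\[
  |\partial_E(\cA)|\ge\delta|\cA|-\xi
  \qquad\text{for all $\cA\subseteq\cU$ with $|\cA|\le s$.}
\]
The \emph{overlap} of~$\cV$ is the largest number of its members that
contain the same variable.
\end{definition}

Throughout, the parameters satisfy $s\ge1$, $\delta>0$ and $d\ge 1$, as
is implicit in~\cite{MN15}.

\begin{theorem}[{\cite[Theorem~3.8]{MN15}}]
\label{th:main}
Let $(\cU,\cV)_E$ be an $(s,\delta,\xi,E)$-expander in which $\cV$ has
overlap at most~$d$. Assume that $\cA\land E$ is satisfiable whenever
$\cA\subseteq\cU$ and $|\cA|\le s$. Then, over any field, every
polynomial calculus refutation of $\cU\land E$ has degree strictly
greater than $(\delta s-2\xi)/(2d)$.
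\end{theorem}

In~\cite{MN15} it is also required that every $V\in\cV$ be the domain of
some assignment respecting~$E$. Our proof does not use this.

\subsection{Proof Strategy}
\label{sec:strategy}

Assume the hypotheses of Theorem~\ref{th:main} and put
$D=\lfloor(\delta s-2\xi)/(2d)\rfloor$, so that
\begin{equation}
\label{eq:D}
  dD\le\delta s/2-\xi .
\end{equation}
We must rule out refutations of degree at most~$D$, and may assume that
$D\ge0$.

\begin{definition}[Local polynomials]
For $\cA\subseteq\cU$, let $I(\cA)$ be the set of polynomials that vanish
on all solutions of $\cA\land E$. A polynomial is \emph{local} if it lies
in $I(\cA)$ for some $\cA$ with $|\cA|\le s$. Let $\cL$ be the linear
span of the local polynomials of degree at most~$D$.
\end{definition}

Each $I(\cA)$ is closed under linear combinations and under
multiplication by variables, and $\cB\subseteq\cA$ implies
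$I(\cB)\subseteq I(\cA)$. We will show that a derivation of degree at
most~$D$ stays inside~$\cL$, and that $1\notin\cL$.

A \emph{graded order} is any total order~$\prec$ on the monomials in
which monomials of lower degree come first. The \emph{leading monomial}
$\LM(P)$ of a polynomial $P\ne0$ is its largest monomial, and $P$ is
\emph{monic} if this monomial has coefficient~$1$. Note that $\cL$ is
defined without reference to an order, so we may choose whichever graded
order is convenient at each step.

\subsection{Two Properties of Local Polynomials}

Respectfulness is used only through the following observation, which is
implicit in~\cite{MN15} (see also~\cite{Nor17}). For a total
assignment~$\alpha$ and a partial assignment~$\rho$, let $\alpha[\rho]$
agree with $\rho$ on the domain of~$\rho$ and with $\alpha$ elsewhere.

\begin{observation}
\label{obs:repair}
If $V\in\partial_E(\cB)$, then there are a formula $F\in\cB$ and an
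assignment~$\rho$ with domain~$V$ such that $\alpha[\rho]$ is a solution
of $\cB\land E$ for every solution $\alpha$ of
$(\cB\setminus\{F\})\land E$.
\end{observation}

\begin{proof}
Let $F$ be the unique neighbour of~$V$ in~$\cB$, and let $\rho$ be an
assignment to~$V$ that satisfies~$F$ and respects~$E$. Each clause of
$\cB\land E$ is then either satisfied by~$\rho$, or is a clause of
$(\cB\setminus\{F\})\land E$ with no variable in~$V$.
\end{proof}

The next two lemmas hold for every graded order.

\begin{lemma}
\label{lem:half}
Let $|\cA|\le s$, and let $m$ be the leading monomial of a polynomial in
$I(\cA)$ of degree at most~$D$. Then there are a set $\cB\subseteq\cA$
with $|\cB|\le s/2$ and a monic $Q\in I(\cB)$ with $\LM(Q)=m$.
\end{lemma}

\begin{proof}
Take a minimal $\cB\subseteq\cA$ such that $I(\cB)$ contains a monic~$Q$
with $\LM(Q)=m$. We claim that every $V\in\partial_E(\cB)$ contains a
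variable of~$m$.

Suppose that $V$ does not, and take $F$ and $\rho$ from
Observation~\ref{obs:repair}. For every solution $\alpha$ of
$(\cB\setminus\{F\})\land E$ we have
$\rest{Q}{\rho}(\alpha)=Q(\alpha[\rho])=0$, so
$\rest{Q}{\rho}\in I(\cB\setminus\{F\})$. The restriction leaves $m$
unchanged. It sends every other monomial $m'$ of~$Q$ to zero, to $m'$
itself, or to a monomial of lower degree than~$m'$. Hence
$\rest{Q}{\rho}$ is still monic with leading monomial~$m$, contrary to
the minimality of~$\cB$.

Since $m$ has at most $D$ variables, each lying in at most $d$ members
of~$\cV$, the claim together with expansion and~\eqref{eq:D} gives
\[
  \delta|\cB|-\xi\;\le\;|\partial_E(\cB)|\;\le\;dD\;\le\;\delta s/2-\xi .
\]
Thus $|\cB|\le s/2$.
\end{proof}

\begin{lemma}
\label{lem:basis}
Every nonzero $P\in\cL$ is a linear combination of nonzero local
polynomials~$G$ with $\LM(G)\preceq\LM(P)$.
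\end{lemma}

\begin{proof}
For each monomial~$m$ that leads some local polynomial of degree at
most~$D$, use Lemma~\ref{lem:half} to fix a monic $G_m\in I(\cB_m)$ with
$\LM(G_m)=m$ and $|\cB_m|\le s/2$. It suffices to show that the $G_m$
span~$\cL$. Indeed, their leading monomials are distinct, so the leading
monomial of $\sum_m c_mG_m$ is the largest $m$ with $c_m\neq0$.

Suppose that some local polynomial~$S$ of degree at most~$D$ lies outside
their span. Choose such an~$S$, scaled to be monic, with $m=\LM(S)$ as
small as possible. Let $S\in I(\cA)$ with $|\cA|\le s$, take
$\cB\subseteq\cA$ and $Q$ from Lemma~\ref{lem:half}, and write
\begin{equation}
\label{eq:key}
  S=(S-Q)+(Q-G_m)+G_m .
\end{equation}
Both differences are local, since $S-Q\in I(\cA)$ and
$Q-G_m\in I(\cB\cup\cB_m)$, where $|\cB\cup\cB_m|\le s$. Both contain
only monomials smaller than~$m$, so both lie in the span by the choice
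of~$S$. Then so does~$S$ by~\eqref{eq:key}, a contradiction.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $1\in\cL$, then by Lemma~\ref{lem:basis} some nonzero constant is
local. This would mean that $\cA\land E$ has no solution for some $\cA$
with $|\cA|\le s$, contrary to assumption. So $1\notin\cL$.

It remains to show, by induction, that every line of a derivation of
degree at most~$D$ lies in~$\cL$. A clause that occurs as a line has
degree at most~$D$, and it is local because it belongs to~$E$ or to a
single member of~$\cU$. Linear combinations preserve~$\cL$. For the
multiplication rule, let $P\in\cL$ be nonzero with $\deg(xP)\le D$.

Call a monomial~$m$ \emph{safe} if $\deg(xm)\le D$, that is, if $m$ has
degree less than~$D$, or has degree~$D$ and contains~$x$. All monomials
of~$P$ are safe. Otherwise $P$ would have a monomial $m$ of degree~$D$
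without~$x$, and $xm$ would survive in~$xP$, since the only monomial that
could cancel it is $xm$ itself, which has degree $D+1$ and so does not
occur in~$P$.

Choose a graded order in which, within each degree, the monomials
containing~$x$ come first. The safe monomials then precede all others. By
Lemma~\ref{lem:basis} we can write $P=\sum_i c_iG_i$, where each $G_i$ is
local and has only safe monomials. Each $xG_i$ is therefore local and of
degree at most~$D$, and so $xP=\sum_i c_i\,xG_i\in\cL$.
\end{proof}

When $\xi=0$, satisfiability has to be checked only for~$E$. This gives
the form of the theorem that is easiest to apply
(compare~\cite[Corollary~3.29]{MN15}).

\begin{corollary}
\label{cor:noslack}
Let $(\cU,\cV)_E$ be an $(s,\delta,0,E)$-expander in which $\cV$ has
overlap at most~$d$. If $E$ is satisfiable, then every polynomial
calculus refutation of $\cU\land E$ has degree strictly greater than
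$\delta s/(2d)$. In particular, this holds if every $V\in\cV$ is the
domain of an assignment respecting~$E$ and every clause of~$E$ has a
variable in some $V\in\cV$.
\end{corollary}

\begin{proof}
A nonempty $\cA\subseteq\cU$ with $|\cA|\le s$ has a nonempty respectful
boundary. By Observation~\ref{obs:repair} and induction on~$|\cA|$,
starting from a solution of~$E$, the formula $\cA\land E$ is satisfiable.
Hence Theorem~\ref{th:main} applies. For the last statement, overwrite an
arbitrary total assignment by the given assignments, one after another.
Each clause of~$E$ is satisfied by the last of them that assigns one of
its variables.
\end{proof}

\section{Application to the Functional Pigeonhole Principle}
\label{sec:appl}

The applications in~\cite{MN15} use the method only through the theorem
and its corollary, so they need no changes. For completeness we include
the principal one, with the clustering found by Mik\v{s}a and
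Nordstr\"om.

Let $H$ be a bipartite graph between pigeons and holes, and write
$N(\cdot)$ for neighbourhoods in~$H$. The formula $\FPHP_H$ has a
variable $x_{u,v}$ for each edge $(u,v)$, and its clauses are
\begin{subequations}
\begin{align}
  &F_u=\textstyle\bigvee_{v\in N(u)}x_{u,v}
  &&\text{for each pigeon $u$,}\label{eq:pigeon}\\
  &\overline{x}_{u,v}\lor\overline{x}_{u',v}
  &&\text{for each hole $v$ and distinct $u,u'\in N(v)$,}\label{eq:hole}\\
  &\overline{x}_{u,v}\lor\overline{x}_{u,v'}
  &&\text{for each pigeon $u$ and distinct $v,v'\in N(u)$.}\label{eq:func}
\end{align}
\end{subequations}
For the complete bipartite graph with $n+1$ pigeons and $n$ holes, the
formula is denoted $\FPHP^{n+1}_n$. We call $H$ an
\emph{$(s,\delta)$-boundary expander} if, for every set $A$ of at most
$s$ pigeons, at least $\delta|A|$ holes have exactly one neighbour
in~$A$.

\begin{theorem}[{\cite[Theorem~4.9]{MN15}}]
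\label{th:graph-fphp}
If $H$ is an $(s,\delta)$-boundary expander in which every pigeon has at
most $d$ neighbours, then every refutation of $\FPHP_H$ has degree
strictly greater than $\delta s/(2d)$. If moreover $d$ and $\delta$ are
constants, there are $O(n)$ pigeons, and $s=\Omega(n)$, then every PC or
PCR refutation has size $\exp(\Omega(n))$.
\end{theorem}

\begin{proof}
Let $\cU$ consist of the clauses~\eqref{eq:pigeon}, each taken as a
formula by itself, and let $E$ consist of~\eqref{eq:hole}
and~\eqref{eq:func}. Setting all variables to false satisfies~$E$. For
each hole~$v$, put into~$\cV$ the set
\[
  V_v=\{x_{u,v'} : u\in N(v),\ v'\in N(u)\}.
\]
A variable of pigeon~$u$ lies in~$V_v$ exactly when $v\in N(u)$. Hence
the overlap is at most~$d$, and $(\cU,\cV)_E$ is a copy of~$H$.

All neighbours in this graph are respectful. Given an edge $(u,v)$, set
$x_{u,v}$ to true and the rest of~$V_v$ to false. This satisfies~$F_u$,
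and it satisfies every clause of~$E$ with a variable in
$V_v\setminus\{x_{u,v}\}$. The clauses of~$E$ that mention $x_{u,v}$ are
among these, since their other variable is of the form $x_{u',v}$
or~$x_{u,v'}$. So $(\cU,\cV)_E$ is an $(s,\delta,0,E)$-expander, and
Corollary~\ref{cor:noslack} gives the degree bound. Under the additional
assumptions the formula has constant width and $O(n)$ variables, and the
size bound follows from Theorem~\ref{th:ips}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.10]{MN15}}]
Over any field, every PC or PCR refutation of $\FPHP^{n+1}_n$ has size
$\exp(\Omega(n))$.
\end{theorem}

\begin{proof}
We obtain an expander by the standard union bound. Let $n\ge2000$, and
let each of the $n+1$ pigeons be joined to five holes drawn independently
and uniformly, with repetitions allowed. For $1\le k\le n/2000$, the
probability that some $k$ pigeons have at most $3k$ neighbours in total
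is at most
\[
  \binom{n+1}{k}\binom{n}{3k}\Bigl(\frac{3k}{n}\Bigr)^{5k}
  \le\Bigl(\frac{18e^4k}{n}\Bigr)^{k}\le 2^{-k}.
\]
These bounds sum to less than~$1$, so there is a graph~$H$ in which any
$k\le n/2000$ pigeons have at least $3k$ neighbours. At most $5k$ edges
leave these pigeons, so at least $2\cdot3k-5k=k$ of the neighbours
receive exactly one such edge. Thus $H$ is an $(n/2000,1)$-boundary
expander.

Setting $x_{u,v}$ to false for all non-edges of~$H$ turns a refutation of
$\FPHP^{n+1}_n$ into a refutation of $\FPHP_H$ of no greater size. Now
apply Theorem~\ref{th:graph-fphp} with $d=5$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

We have shown that the resolution argument of~\cite{BW01} does extend to
polynomial calculus, provided that the set of constraints is minimized
for a leading monomial and not for a whole line. The factor~$2$ in the
bound has the same origin in both proofs. In resolution it accounts for
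the two premises of an inference, and here it accounts for the two
polynomials $Q$ and $G_m$ in~\eqref{eq:key}.

A pseudo-reduction operator can be read off afterwards if one is wanted.
For a fixed graded order, the monomials of degree at most~$D$ that lead
no local polynomial span a complement of~$\cL$ among the polynomials of
degree at most~$D$. The projection onto this complement along~$\cL$
fixes~$1$ and annihilates everything derivable in degree~$D$.

Finally, expansion enters the proof of Theorem~\ref{th:main} only through
Lemma~\ref{lem:half}. We have not treated the results of~\cite{AR03} for
general polynomials of high immunity, nor the colouring lower bounds
of~\cite{CdRNPR23}, which lie outside that theorem. It would be
interesting to know whether they too become simpler if one aims directly
at an analogue of this lemma.

\end{document}
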